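\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{Lemma}{\textsc{Lemma}}
\newtheorem{Prop}{\textsc{Proposition}}

\newcommand{\qed}{\hfill $\square$\bigskip}
\newcommand{\pf}{{\noindent\bf Proof.\ \ }}
\newcommand{\step}{\medskip\noindent$\bullet$\ }
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\iso}{\simeq}
\newcommand{\p}{\varphi}

\title{Inertial endomorphisms of abelian groups:\\ a short proof of the Dardano--Rinauro theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An endomorphism $\p$ of an abelian group is inertial if every subgroup $X$ has finite index in $X+\p(X)$. We give a short proof of the classification of finite families of inertial endomorphisms due to Dardano and Rinauro. It rests on two facts, both proved directly from the definition. On a periodic group, an inertial endomorphism differs from a multiplication by a map whose image has the minimal condition. On any group, the kernel and the image of an inertial endomorphism have no Pr\"ufer section in common.
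\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}.\\
\emph{Primary 20K30, Secondary 20K10, 20K21}.

\section{Introduction and statement of results}

Groups in which every subgroup is commensurable with its conjugates were studied in \cite{BKS} and \cite{R}. Their action on abelian normal subgroups suggests the following notion. An endomorphism $\p$ of an additive abelian group $A$ is \emph{inertial} if
$$(X+\p(X))/X\ \text{ is finite for every subgroup } X\le A.$$
After related work in \cite{Cas} and \cite{FGN}, Dardano and Rinauro treated automorphisms in \cite{DR1} and arbitrary endomorphisms in \cite{DR2}. A survey of the subject is \cite{DDR}.

The purpose of this note is to give a simpler proof of the main theorem of \cite{DR2}, in its full generality. In the statement, a \emph{multiplication} is given by one $p$-adic integer on each $p$-component if the group is periodic, and by a rational number otherwise. The remaining notation is explained in Section 2.

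\bigskip
\noindent\textbf{Theorem A} (Dardano--Rinauro)
{\it Endomorphisms $\p_1,\dots,\p_t$ of an abelian group $A$ are all inertial exactly when some subgroup $A_0$ of finite index in $A$ is of one of the following two kinds.

\medskip\noindent
$(a)$ On $A_0$, every $\p_i$ coincides with an integer $m_i$.

\medskip\noindent
$(b)$ $A_0=B\oplus D\oplus C$, where, for suitable finite sets of primes $\pi\subseteq\pi_1$:
\begin{enumerate}
\item[i)] $B$ is bounded, $D$ is a divisible $\pi'$-group of finite rank, and the $\pi_1$-component of $A_0$ equals $B\oplus D$;
\item[ii)] $C$ is a module over $\Q^\pi[\p_1,\dots,\p_t]$ and has a submodule $V\iso(\Q^\pi)^r$, with $0\le r<\infty$, for which $C/V$ is a $\pi_1$-divisible $\pi'$-group;
\item[iii)] on each of the four groups $B$, $D$, $V$, $C/V$, every $\p_i$ induces a multiplication;
\item[iv)] there are fractions $m_i/n_i$ with $\pi=\pi(n_1\cdots n_t)$ such that $\p_i=m_i/n_i$ on $V$, and also on $D_p$ whenever $(C/V)_p$ is infinite.
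\end{enumerate}}

We derive the theorem from the next two statements. A group \emph{involves} $P$ if it has a section, that is a quotient of a subgroup, isomorphic to $P$.

\medskip
\noindent\textbf{Proposition A} \emph{If $\p$ is an inertial endomorphism of a periodic abelian group $A$, then $(\p-\alpha)(A)$ satisfies the minimal condition for some multiplication $\alpha$.}

\medskip
\noindent\textbf{Proposition B} \emph{If $\psi$ is an inertial endomorphism of any abelian group $A$ and $p$ is a prime, then $\ker\psi$ and $\psi(A)$ do not both involve $\Z(p^\infty)$.}

\medskip
Let us compare this approach with \cite{DR2}, whose arXiv version we follow. There the periodic case is first reduced to $p$-groups. One shows that cyclic $\Z[\p]$-submodules are finite and that every subgroup is commensurable with an invariant one, and one deals in turn with elementary abelian, residually finite, reduced and general $p$-groups. The mixed case then needs an analysis of non-periodic cyclic $\Z[\p]$-modules. None of these steps is needed here. Proposition A is obtained for all periodic groups at once, and Proposition B, whose proof takes a few lines, supplies all the boundedness assertions. Groups of infinite torsion-free rank are handled without using the periodic case.

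The statement of Proposition A can be read off from the classification (compare \cite{DR3}); the point is that it can be proved first. Several of our ideas come from \cite{DR2}. The recursion that opens the proof of Proposition A is a variant of those in \cite[Proposition 5]{DR2}. The subgroup used for Proposition B generalizes the diagonal subgroup of $\Z(p^\infty)\oplus\Q^\pi$ in \cite[Proposition 7]{DR2}. Lemma \ref{scalars} is contained in \cite[Lemma 2 and Proposition 2]{DR2}. The passage to a periodic quotient $A/V$ and the final choice of $B$, $D$, $C$ follow the plan of \cite[Section 5]{DR2}. However, no result of these papers is assumed: we use only the textbook facts listed below.

\section{Terminology and preliminaries}

All groups are abelian. We write $T=T(A)$ for the torsion subgroup of $A$, $A_\pi$ for its $\pi$-component, $A[p]$ for the kernel of multiplication by the prime $p$, and $r_0(A)=\dim_\Q(A\otimes\Q)$. The complement of a set of primes $\pi$ is $\pi'$, and $\pi$-groups are periodic by definition. The primes dividing $n$ form the set $\pi(n)$, and $\Q^\pi=\Z[1/p : p\in\pi]$. Thus a $\Q^\pi$-module is a group on which each $p\in\pi$ acts bijectively. Fractions $m/n$ are in lowest terms with $n>0$. ``Min'' stands for the minimal condition on subgroups.

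We need the following standard facts (see \cite{F} for the structure theory).

\begin{enumerate}
\item[(F1)] Divisible groups are injective. Divisible subgroups and bounded pure subgroups are direct summands.

\item[(F2)] A group has Min iff it is periodic with finite socle, iff it is the direct sum of a finite group and finitely many Pr\"ufer groups. So a bounded group with Min is finite. If $kG$ has Min for some $k>0$, then a further multiple of $G$ is divisible, and hence $G$ is the direct sum of a bounded group and a divisible group with Min.

\item[(F3)] An unbounded $p$-group maps onto $\Z(p^\infty)$. Indeed, either its quotient by a basic subgroup is non-zero and divisible, or it is an unbounded direct sum of cyclic groups.

\item[(F4)] An endomorphism $\p$ of a periodic group with $\p(a)\in\la a\ra$ for all $a$ of prime-power order is a multiplication. Indeed, write a finite $p$-subgroup as $\la a\ra\oplus H$ with $a$ of maximal order, and let $\p(a)=ka$. If $h\in H$ and $\p(a+h)=l(a+h)$, then $la=ka$ and $\p(h)=lh=kh$. So $\p$ is an integer on each finite $p$-subgroup, and compactness of the $p$-adic integers completes the argument.
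\end{enumerate}

Let $\J$ be the product, over all $p$, of the rings of $p$-adic integers. It acts by multiplications on every periodic group. This action preserves all subgroups and commutes with all homomorphisms between periodic groups. In particular, for any endomorphism $\p$ of a periodic group $A$,
\begin{equation}\label{shift}
X+\p(X)=X+(\p-\alpha)(X)\qquad (X\le A,\ \alpha\in\J).
\end{equation}
So $\p-\alpha$ is inertial when $\p$ is. On an arbitrary group, if $\p$ is inertial, then so are $n\p-m$ for $m,n\in\Z$ and the maps induced by $\p$ modulo invariant subgroups.

\begin{Lemma}\label{scalars} Let $\p$ be an inertial endomorphism of $A$.\\
1) On every divisible periodic subgroup, $\p$ acts as a multiplication.\\
2) There is a fraction $m/n$ such that $(n\p-m)(A)\le T$.
\end{Lemma}

\pf 1) If $P\le A$ is a Pr\"ufer group, then $(P+\p(P))/P$ is finite and divisible, hence zero. So $P$ is invariant, and therefore all its subgroups are. In a divisible group each element of prime-power order lies in such a $P$, and (F4) applies.

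2) For each $a\in A$, some non-zero multiple of $\p(a)$ lies in $\la a\ra$. Hence $\p$ preserves every line of $A\otimes\Q$ and acts on this space as a scalar $m/n$.\qed

We call $m/n$ \emph{the fraction of} $\p$, agreeing that it is $0/1$ when $A$ is periodic.

\bigskip
\noindent\textbf{Proof of Proposition B.} Put $P=\Z(p^\infty)$ and $N=\ker\psi$, and suppose that $N$ and $\psi(A)$ both involve $P$. As $P$ is injective, there are homomorphisms $\chi_1,\chi_2:A\to P$ with $\chi_1(N)=P=\chi_2(\psi(A))$. Proper subgroups of $P$ are finite, so one of $\chi_1$, $\chi_2$, $\chi_1+\chi_2$ maps both $N$ and $\psi(A)$ onto $P$. Let $X$ be its kernel. Then
$$X+N=A=X+\psi(A).$$
The first equality gives $\psi(X)=\psi(A)$. The second then gives $(X+\psi(X))/X=A/X\iso P$, which is infinite, a contradiction.\qed

\section{Inertial endomorphisms of \emph{periodic} groups}

\noindent\textbf{Proof of Proposition A.} There are two steps.

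\step \emph{There is a finite subgroup $E$ such that $\p(a)\in\la a\ra+E$ whenever $\la a\ra\cap E=0$.}
Otherwise, starting from $E_1=0$, we can choose elements $a_k$ and finite subgroups $E_k$ with
$$\la a_k\ra\cap E_k=0,\qquad \p(a_k)\notin\la a_k\ra+E_k,\qquad E_{k+1}=E_k+\la a_k,\p(a_k)\ra .$$
As $\p$ is inertial, two of the elements $\p(a_k)$ are congruent modulo $\la a_1,a_2,\dots\ra$, say
$$\p(a_k)-\p(a_j)=\sum_l c_la_l\qquad (j<k,\ c_l\in\Z).$$
If the last non-zero term $c_la_l$ had $l>k$, it would lie in $\la a_l\ra\cap E_l=0$. So all terms with $l>k$ vanish. Thus $\p(a_k)\in\la a_k\ra+E_k$, against the choice of $a_k$.

\step \emph{Choice of $\alpha$.}
Let $H\le A$ be maximal subject to $H\cap E=0$. Every subgroup of prime order of $A/H$ lies in $(E+H)/H$, so $A/H$ has Min by (F2). By the first step, $\p$ maps $H$ into $H\oplus E$, and its $H$-component sends each $a\in H$ into $\la a\ra$. By (F4) this component is given by some $\alpha\in\J$. Then $(\p-\alpha)(H)\le E$ is finite, and $(\p-\alpha)(A)/(\p-\alpha)(H)$ is an image of $A/H$. Hence $(\p-\alpha)(A)$ has Min.\qed

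Together, Propositions A and B give all that we need about periodic groups.

\begin{Prop}\label{periodic} Let $\p_1,\dots,\p_t$ be inertial endomorphisms of a periodic group $A$. There is a subgroup $M$ on which every $\p_i$ is a multiplication and such that:\\
1) $A/M$ has Min;\\
2) if $(A/M)_p$ is infinite, then $p^kA_p$ has Min for some $k$.
\end{Prop}

\pf By Proposition A there are $\alpha_i\in\J$ such that the inertial endomorphisms $\theta_i=\p_i-\alpha_i$ have images with Min. Put $M=\bigcap_i\ker\theta_i$. Then $A/M$ embeds in $\bigoplus_i\theta_i(A)$, which proves (1). If $(A/M)_p$ is infinite, some $\theta_i(A)$ contains $\Z(p^\infty)$. By Proposition B and (F3), $p^kM_p=0$ for some $k$. So $p^kA_p$ is an image of $A_p/M_p$ and has Min.\qed

\section{Inertial endomorphisms of \emph{non-periodic} groups}

We first dispose of groups of infinite torsion-free rank.

\begin{Prop}\label{infinite} If $r_0(A)$ is infinite and $\p$ is inertial, then $\p-m$ has finite image for some integer $m$.
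\end{Prop}

\pf Let $m/n$ be the fraction of $\p$. For a free subgroup $F$ of infinite rank in $A/T$ we have $(F+\p(F))/F=\frac1nF/F$. Hence $n=1$, and $\psi=\p-m$ maps $A$ into $T$. In particular $\ker\psi$ spans $A\otimes\Q$.

Suppose that $\psi(a_1),\psi(a_2),\dots$ are pairwise distinct. Adding to each $a_k$ in turn a suitable element of $\ker\psi$, we can make the $a_k$ linearly independent in $A\otimes\Q$. Then $X=\la a_1,a_2,\dots\ra$ is torsion-free, so it meets the infinite periodic group $\psi(X)$ trivially. This is impossible, since $\psi$ is inertial.\qed

When the rank is finite, we can pass to a periodic quotient.

\begin{Prop}\label{finite} Let $r=r_0(A)$ be finite, let $\p_1,\dots,\p_t$ be inertial with fractions $m_i/n_i$, and put $\pi=\pi(n_1\cdots n_t)$. Then:\\
1) $A_\pi$ is bounded;\\
2) there is a subgroup $V\iso(\Q^\pi)^r$, with $A/V$ periodic, on which $\p_i=m_i/n_i$ for all $i$.
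\end{Prop}

\pf If $r=0$, then $\pi=\emptyset$ and we take $V=0$. Let $r>0$, and put $\psi_i=n_i\p_i-m_i$ and $N_i=\ker\psi_i$. As $\psi_i(A)\le T$, each $A/N_i$ is periodic.

1) Let $p$ divide $n_i$, so that $p$ does not divide $m_i$. Since $N_i$ is $\p_i$-invariant, we have $m_iN_i=n_i\p_i(N_i)\le pN_i$, whence $N_i=pN_i$. Thus the non-zero group $N_i/T(N_i)$ contains a copy of $\Z[1/p]$, and $N_i$ involves $\Z(p^\infty)$. By Proposition B and (F3), $\psi_i(A_p)$ is bounded. But $\psi_i$ is injective on $A_p$, because it acts as $-m_i$ on $A[p]$. So $A_p$ is bounded.

2) Choose $e>0$ with $eA_\pi=0$. Then $T(eA)=eT$ is a $\pi'$-group. If $p$ divides $n_i$, then $m_iA\le pA+T$, so $A=pA+T$ and $eA=peA+eT=peA$. Therefore $eA$ is a $\Q^\pi$-module, on which every endomorphism of $A$ acts linearly. Its submodule $W=eA\cap N_1\cap\dots\cap N_t$ has $A/W$ periodic, and $\p_i=m_i/n_i$ on $W$. Let $V$ be the $\Q^\pi$-span of $r$ independent elements of infinite order in $W$.\qed

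We record two elementary properties of such a group $V$.

\begin{Lemma}\label{V} Let $V\iso(\Q^\pi)^r$, with $\pi$ and $r$ finite.\\
1) A periodic section of $V$ with bounded $\pi$-component is finite.\\
2) If $V\le C$ and $C_{\pi_1}=0$ for a finite set of primes $\pi_1$, then $(C/V)_{\pi_1}$ is a $\pi'$-group with Min.
\end{Lemma}

\pf 1) Like $V$ itself, every section of $V$ has a finitely generated subgroup whose quotient is a $\pi$-group with Min. Under our hypotheses the subgroup is periodic and the quotient is bounded, so both are finite.

2) For $p\in\pi_1$, the map $c+V\mapsto pc+pV$ embeds $(C/V)[p]$ in $V/pV$. The latter group is finite, and is zero if $p\in\pi$. Now apply (F2).\qed

\section{Proof of the main result}

A reformulation of condition (iv) will serve for both implications.

\begin{Lemma}\label{match} Suppose that $A_0$ satisfies $(b)$ of Theorem A, except possibly for the clause about $D_p$ in (iv). Then $U=(C/V)_{\pi_1}$ is divisible with Min, and that clause holds iff every $\p_i$ is a multiplication on $D\oplus U$.
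\end{Lemma}

\pf By (i) we have $C_{\pi_1}=0$. So $U$ has Min by Lemma \ref{V}(2), and it is a divisible $\pi'$-group by (ii). The map $n_i\p_i-m_i$ kills $V$, so it sends $C$ into $T(C)$, which is a $\pi_1'$-group. It therefore induces zero on $U$, that is, $\p_i=m_i/n_i$ on $U$.

Let $p\in\pi_1$. If $U_p=0$, then $\p_i$ is a multiplication on $D_p\oplus U_p$ by (iii). Otherwise $U_p$ is infinite, and $m_i/n_i$ is the only $p$-adic integer that agrees with $\p_i$ on it. In this case $\p_i$ is a multiplication on $D_p\oplus U_p$ iff $\p_i=m_i/n_i$ on $D_p$.\qed

\noindent\textbf{Proof of Theorem A.} Let all $\p_i$ be inertial. If $r_0(A)$ is infinite, Proposition \ref{infinite} gives $(a)$, with $A_0=\bigcap_i\ker(\p_i-m_i)$.

Let $r_0(A)$ be finite. Take $m_i/n_i$ and $\pi$ as in Proposition \ref{finite}, and call $V^*$ the subgroup found there. Let $M/V^*$ be the subgroup that Proposition \ref{periodic} provides in $A/V^*$, with $\p_i=\alpha_i\in\J$ on $M/V^*$. As $A/M$ has Min, the set
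$$\pi_1=\pi\cup\{p : (A/M)_p\text{ is infinite}\}$$
and the group $(A/M)_{\pi_1'}$ are both finite.

\step \emph{Choice of $B$ and $D$.}
The group $A_\pi$ is bounded and $T$ embeds in $A/V^*$. Hence, by Proposition \ref{periodic}(2), $kA_{\pi_1}$ has Min for some $k>0$. By (F2), $A_{\pi_1}=B^*\oplus D$, where $B^*$ is bounded and $D$ is a divisible $\pi'$-group with Min. Since $B^*$ is pure in $A$, it has a complement by (F1). This complement contains $D$, because $D$ has no non-zero bounded image. By (F1) again,
$$A=B^*\oplus D\oplus C^*,\qquad C^*_{\pi_1}=0.$$
Put $B=B^*\cap M$. Then $B^*/B$ is bounded with Min, hence finite. Moreover $\p_i=\alpha_i$ on $B$, as $(\p_i-\alpha_i)(B)\le T\cap V^*=0$.

\step \emph{Choice of $V$ and $C$.}
By Lemma \ref{V}(1), the projection of $V^*$ to $B^*\oplus D$ has finite order $s$, and $\pi(s)\subseteq\pi_1$. Put $V=sV^*\le C^*$. Then $V\iso V^*$, and $\p_i=m_i/n_i$ on $V$. Write
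$$C^*/V=U^*\oplus L^*,$$
where $U^*$ is a $\pi_1$-group and $L^*$ is a $\pi_1'$-group. By Lemma \ref{V}(2), $U^*$ is a $\pi'$-group with a divisible subgroup $U$ of finite index. The group $L^*$ is the whole $\pi_1'$-component of $A/V$. Since $V^*/V$ is a $\pi_1$-group, the natural map takes $L^*$ isomorphically onto $(A/V^*)_{\pi_1'}$. Let $L\le L^*$ correspond to $(M/V^*)_{\pi_1'}$. Then $L^*/L\iso(A/M)_{\pi_1'}$ is finite and $\p_i=\alpha_i$ on $L$. Define $C$ by $C/V=U\oplus L$.

\step \emph{The subgroup $A_0=B\oplus D\oplus C$ satisfies $(b)$.}
By construction $A_0$ has finite index, (i) holds, and $C/V$ is a $\pi_1$-divisible $\pi'$-group. Each $p\in\pi$ acts bijectively on $V$ and on $C/V$, hence on $C$. By Lemma \ref{scalars}(1), applied in $A$ and in $A/V$, every $\p_i$ is a multiplication on $D$ and on $D\oplus U$. As $U$ and $L$ are coprime, $\p_i$ is a multiplication on $C/V$; in particular $C$ is invariant. This proves (ii) and (iii), and (iv) follows from Lemma \ref{match}.

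\bigskip
\emph{For the converse}, fix $i$ and write $\p=\p_i$. We must show that $Q=(X+\p(X))/X$ is finite for each $X\le A$. Since $\p(X\cap A_0)$ has finite index in $\p(X)$, we may assume $X\le A_0$. In case $(a)$ we then have $Q=0$. So assume $(b)$, write $m/n=m_i/n_i$, and use bars for images modulo $V$.

\step \emph{The group $\bar Q=(\bar X+\p(\bar X))/\bar X$ is finite.}
We have $\bar A_0\iso B\oplus(D\oplus U)\oplus L$, where $U$ and $L$ are the $\pi_1$- and $\pi_1'$-components of $C/V$. By (iii) and Lemma \ref{match}, $\p$ is a multiplication on each of these three summands, and the third is coprime to the other two. So there are $\alpha,\beta\in\J$ with $\p=\alpha$ on $B\oplus L$ and $\p=\beta$ on $D\oplus U\oplus L$. Then $(\p-\alpha)(\bar X)\le D\oplus U$ has Min, while $(\p-\beta)(\bar X)\le B$ is bounded. By (\ref{shift}), $\bar Q$ is an image of both these groups, so it is finite.

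\step \emph{The kernel of the natural map $Q\to\bar Q$ is finite.}
The map $\psi=n\p-m$ kills $V$, so $\psi(X)\le T(A_0)$. By (i), the $\pi$-component of $A_0$ is bounded. Hence $nQ=(X+\psi(X))/X$ is periodic with bounded $\pi$-component, and therefore so is $Q$. The kernel lies in $(X+V)/X\iso V/(V\cap X)$, so it is finite by Lemma \ref{V}(1).

\medskip
Thus $Q$ is finite, and $\p$ is inertial.\qed

\end{document}
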